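\documentclass[aps,pra,onecolumn]{revtex4}

\usepackage{amssymb,amsmath}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varpi}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Long-Lived Hybrid Vector Breathers with Any Number of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light pulses in a dispersive Kerr host doped with two-level atoms are studied without the slowly varying envelope and rotating wave approximations. The host is described by anharmonic oscillators. For almost every medium and velocity, each nondegenerate bound state of $N$ coupled nonlinear Schr\"odinger equations is proved to generate exact finite-energy solutions of the full equations. At amplitude $\ve$ these solutions keep the form of an $N$-component breather for times $\exp(c\,\ve^{-\alpha})$, $\alpha>0$, up to an exponentially small error. Explicit leading-order profiles are given, and every $N$ occurs in a suitable host. For the two-component breather at the sum and difference frequencies in a dilute medium, the existence range of the envelope is found: the ratio $h$ of the Kerr to the resonant nonlinearity must satisfy $|h|<1$. The previously known hyperbolic secant form covers only $|h|<1/3$.
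\end{abstract}

\maketitle

\section{Introduction}

A light pulse can cross a nonlinear medium without spreading for two different reasons. In self-induced transparency (SIT), two-level atoms take energy from the front of the pulse and return it to the rear \cite{MH}. In a transparent Kerr medium, the nonlinear refraction compensates the dispersion. A doped Kerr medium supports hybrid pulses, which use both mechanisms \cite{MM}.

Such pulses may have one carrier wave or several. Adamashvili \cite{A20} obtained a hybrid two-component vector breather whose components oscillate at the sum and difference of frequencies and wave numbers (SDFW). He reduced the wave equation to two coupled nonlinear Schr\"odinger equations (NSEs) by an expansion to third order in the amplitude $\ve$, and took both envelopes proportional to one hyperbolic secant. The recent review \cite{A26} uses the same expansion. For purely nonresonant media, pulses with two or more carriers of equal group velocity have been studied in envelope models, numerically and experimentally (see \cite{Mel} and references therein).

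A third-order expansion describes times of order $\ve^{-2}$, which is a bounded number of dispersion times. Error estimates on this scale are known for cubic equations \cite{KSM}, for Maxwell--Bloch systems \cite{Col} and for several wave packets \cite{BF}. They do not decide whether the components remain bound afterwards. Groves and Schneider \cite{GS} reached exponentially long scales for a pulse with one carrier in scalar wave equations. Related constructions treat periodic media, on algebraically long scales \cite{DPS}, and quasilinear systems \cite{HG}. To our knowledge, all of them rest on a single envelope equation. Several carriers bring a further difficulty. Their frequencies in the moving frame are in general incommensurate, so that combination frequencies come arbitrarily close to those of the pulse itself.

This work has three goals. The first is to prove that hybrid vector breathers describe exact solutions of the unreduced equations for times $\exp(c\,\ve^{-\alpha})$. The second is to pass from two components to any number. The third is to find the whole range of the Kerr nonlinearity in which the SDFW breather exists in a dilute medium. The use of reversibility, and of a large finite window together with the finite speed of propagation, comes from \cite{GS,DPS}. Solving for a profile by perturbing a Fourier multiplier is also a known device \cite{FP}. The combination frequencies are controlled here by a small shift of the nonlinear frequencies, which makes them commensurate with a period much shorter than $\ve^{-2}$.

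Section II contains the model and the coupled NSEs. In Section III the exact solutions are constructed, and the main result is stated at its end. Section IV discusses the resonant, nonresonant and hybrid cases. The required properties of the medium are proved in Appendix I, and the bound states of the NSEs are found in Appendix II.

\section{Basic equations}

We consider a linearly polarized wave travelling along the $z$ axis and neglect relaxation. The velocity of light is set to one, and the factor $4\pi$ is included in the polarizations. The host consists of $M\ge0$ anharmonic oscillators, the usual microscopic model of a dispersive Kerr medium \cite{Boyd}:
\begin{equation}\label{max}
\pa_t\Big(E+\sum_{m=0}^{M}P_m\Big)+\pa_zH=0,\qquad \pa_tH+\pa_zE=0,\qquad
\pa_t^2P_m+\vp_m^2P_m=a_mE+b_mP_m^3\quad(1\le m\le M).
\end{equation}
The impurity atoms obey the Bloch equations
\begin{equation}\label{bl}
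\pa_ts_1=-\vp_0s_2,\qquad \pa_ts_2=\vp_0s_1+\kappa_0Es_3,\qquad \pa_ts_3=-\kappa_0Es_2,\qquad P_0=\frac{a_0}{\vp_0\kappa_0}s_1 .
\end{equation}
The line frequencies $\vp_m>0$ are distinct, the strengths $a_m$ and the dipole coupling $\kappa_0$ are positive, and the $b_m$ are real. The constant $a_0$ is proportional to the impurity concentration. Near the ground state, $s_3=-(1-s_1^2-s_2^2)^{1/2}$.

Put $x_m=\vp_mP_m/\sqrt{a_m}$, $y_m=\pa_tP_m/\sqrt{a_m}$ and $u=(E,H,x_0,y_0,\dots,x_M,y_M)$. Then $\pa_tx_m=\vp_my_m$ and $\pa_ty_m+\vp_mx_m-\sqrt{a_m}E=F_m$, where
$$
F_0=\sqrt{a_0}\,E\Big[\sqrt{1-\kappa_0^2(x_0^2+y_0^2)/a_0}-1\Big],\qquad F_m=a_mb_mx_m^3/\vp_m^3\quad(m\ge1).
$$
Hence Eqs.\eqref{max} and \eqref{bl} take, without approximation, the form
\begin{equation}\label{sys}
Lu\equiv(\pa_t+\bA\pa_z+\bB)u=F(u).
\end{equation}
The matrix $\bA$ is real and symmetric, with eigenvalues $0,\pm1$, and $\bB$ is real and antisymmetric. The function $F$ is odd and analytic near zero, and its series begins with a cubic term $F^{(3)}$.

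Let $\bS$ reverse the signs of all $y_m$. Then $\bS\bA=\bA\bS$, $\bS\bB=-\bB\bS$ and $F(\bS u)=-\bS F(u)$. We call a real vector function \emph{symmetric} if reversing the signs of all its arguments multiplies it by $\bS$, and \emph{antisymmetric} if this multiplies it by $-\bS$. Both $L$ and $F$ map symmetric functions to antisymmetric ones.

The frequencies of the linear waves $e^{i(kz-\om t)}$ are the eigenvalues of the Hermitian matrix $\bM(k)=k\bA-i\bB$. The dispersion law is
\begin{equation}\label{dis}
k^2=D(\om)\equiv\om^2\Big[1+\sum_{m=0}^Ma_md_m(\om)\Big],\qquad d_m(\om)=\frac1{\vp_m^2-\om^2}.
\end{equation}
Fix a velocity $0<V<1$. The solutions $(k_j,\om_j)$ of Eq.\eqref{dis} with $k_j,\om_j>0$ and $d\om/dk=V$ will be called the \emph{matched carriers}. Their number $J$ is at most $2M+2$. We write
$$
\nu_j=\om_j-Vk_j,\qquad p_j=\frac12\frac{d^2\om}{dk^2}\Big|_{k_j}=-\frac{V^3}{2}k''(\om_j),\qquad d_{mj}=d_m(\om_j).
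$$
Thus $\nu_j$ is the carrier frequency in the moving frame. The eigenvalue $\om_j$ of $\bM(k_j)$ is simple. Its eigenvector $e_j$ has the components $E=1$, $H=k_j/\om_j$, $x_m=\vp_m\sqrt{a_m}\,d_{mj}$ and $y_m=-i\om_j\sqrt{a_m}\,d_{mj}$. The orthogonal projector onto $e_j$ is denoted by $\Pi_j$.

We exclude the finitely many $V$ at which some $p_j$ vanishes or which equal the long-wave velocity. For $n\in\mathbb Z^J$ let $|n|=\sum|n_j|$, $n\cdot k=\sum n_jk_j$, and so on. Appendix I shows that for almost all $(a_m,\vp_m,V)$ there is a number $\tau\ge J$ such that
\begin{equation}\label{nr}
|n\cdot\nu|\ge c|n|^{-\tau}\quad(n\ne0),\qquad
\big\|[\bM(n\cdot k)-n\cdot\om]^{-1}\big\|\le C|n|^{\tau}\quad(|n|\ge2).
\end{equation}
These conditions do not involve $b_m$ or $\kappa_0$. We assume them from now on and put $\alpha=1/(\tau+1)$. The letters $c$ and $C$ denote positive constants independent of $\ve$.

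Select $N\le J$ matched carriers and number them $1,\dots,N$. To envelopes $\phi=(\phi_1,\dots,\phi_N)$ we assign the wave
$$
\iota\phi=\sum_{j=1}^N\phi_j(X)\,e_je^{i\theta_j}+{\rm c.c.}
$$
The harmonic $e^{i\theta_j}$ of the cubic term, denoted by $[\,\cdot\,]_j$, satisfies (Appendix I)
\begin{equation}\label{cub}
\Pi_j[F^{(3)}(\iota\phi)]_j=ip_j\sum_{l=1}^N\Gamma_{jl}|\phi_l|^2\phi_j\,e_j,\qquad
\Gamma_{jl}=(2-\delta_{jl})\frac{V\om_j^2}{2k_jp_j}\big(\chi^K_{jl}+\chi^R_{jl}\big),
\end{equation}
where the Kerr and resonant susceptibilities are
\begin{equation}\label{chi}
\chi^K_{jl}=3\sum_{m=1}^Mb_ma_m^3d_{mj}^2d_{ml}^2,\qquad
\chi^R_{jl}=\frac{a_0\kappa_0^2}{2}d_{0j}d_{0l}\big[1-2\vp_0^2(d_{0j}+d_{0l})\big].
\end{equation}
The corresponding stationary coupled NSEs are
\begin{equation}\label{nse}
\phi_j''-\eta_j^2\phi_j+\sum_{l=1}^N\Gamma_{jl}\phi_l^2\phi_j=0,\qquad \eta_j>0,\qquad j=1,\dots,N.
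\end{equation}
A \emph{bound state} is a real even solution which vanishes at infinity and has no identically zero component. It is \emph{nondegenerate} if the linearization of Eq.\eqref{nse} about it, at fixed $\eta_j$, has no nonzero bounded even solution. By the implicit function theorem, nondegenerate bound states persist under small changes of $\Gamma$.

\section{Application of the Fourier truncation method}

Let $\phi$ be a nondegenerate bound state, put $U^0=\iota\phi$, and let $\ve$ be small. We first choose the frequencies. Then we build a localized profile with an exponentially small residual, remove the residual on an exponentially wide window, and pass to finite energy.

\emph{Choice of the frequencies.} We use the filling time theorem \cite{BGW}: under the first condition in Eq.\eqref{nr}, the points $t(\nu_1,\dots,\nu_J)$ modulo $2\pi$ are $\delta$-dense in the torus when $t$ runs over any interval of length $C\delta^{-\tau}$. Take $\delta=\ve^{2\alpha}$ and $T_0=\ve^{\alpha-2}$. Since $\delta^{-\tau}=\delta\ve^{-2}$, there is a number $T=T_0+O(\delta\ve^{-2})$ such that, modulo $2\pi$,
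$$
T\nu_j=\ve^2T_0p_j\eta_j^2+O(\delta)\quad(j\le N),\qquad T\nu_j=\pi+O(\delta)\quad(N<j\le J).
$$
Put $\nu_*=2\pi/T$, which is of order $\ve^{2-\alpha}$. Because $\delta/(\ve^2T)=O(\ve^\alpha)$, there are integers $q_j$ and numbers $\tilde\eta_j$ with
\begin{equation}\label{lock}
\nu_j-\ve^2p_j\tilde\eta_j^2=q_j\nu_*,\qquad \tilde\eta_j=\eta_j+O(\ve^\alpha),\qquad j\le N.
\end{equation}
Since $\ve^2\ll\nu_*$, every integer $q$ other than $\pm q_1,\dots,\pm q_N$ satisfies
\begin{equation}\label{gap}
|q\nu_*\pm\nu_l|\ge\nu_*/3,\qquad l=1,\dots,J.
\end{equation}
We now set
\begin{equation}\label{ph}
\xi=z-Vt,\qquad X=\ve\xi,\qquad \theta_j=k_jz-(\om_j-\ve^2p_j\tilde\eta_j^2)t=k_j\xi-q_j\nu_*t .
\end{equation}

\emph{The profile.} Consider the functions
$$
U(X,\theta)=\sum_{n\in\mathbb Z^N}e^{in\cdot\theta}\int\hat U_n(K)e^{iKX}dK,\qquad
\|U\|=\sum_n\int e^{\sigma(|n|+|K|)}\big(|\hat U_n|+|\pa_K\hat U_n|\big)dK<\infty .
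$$
This norm is submultiplicative. It bounds $(1+|X|)$ times $U$ and its first derivatives. We work in the subspace of symmetric functions containing only odd $|n|$.

The bound state decays exponentially. By the local existence theorem for analytic differential equations, it extends with the same decay to a strip around the real axis. Thus $\|U^0\|<\infty$ for a small fixed $\sigma>0$.

Under the substitution \eqref{ph}, the operator $L$ multiplies $\hat U_n(K)$ by $i\mathcal D_n(K)$, where
$$
\mathcal D_n(K)=\bM(n\cdot k+\ve K)-n\cdot\om-\ve VK+\ve^2\sum_jn_jp_j\tilde\eta_j^2 .
$$
Let $R=c_0\ve^{-\alpha}$ with a small fixed $c_0$. Let $\Xi(s)$ equal one for $s\le R-1$ and zero for $s\ge R$, and be linear in between. We solve the truncated equation
\begin{equation}\label{tr}
U=\mathcal T_\ve\big[\ve^{-3}F(\ve U)\big],\qquad \mathcal T_\ve=-i\ve^2\,\Xi(|n|+|K|)\,\mathcal D_n(K)^{-1}.
\end{equation}

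For $|n|\ge3$ and $|n|+|K|\le R$, the matrix $\mathcal D_n$ differs from $\bM(n\cdot k)-n\cdot\om$ by $O(\ve R)$. As $\ve R^{\tau+1}=c_0^{\tau+1}$ is small, Eq.\eqref{nr} gives $\|\mathcal D_n^{-1}\|\le CR^\tau\le C/\ve$. Also $\pa_K\mathcal D_n=O(\ve)$. Hence on these harmonics the multiplier $\mathcal T_\ve$ and its $K$ derivative are $O(\ve)$.

On the harmonic $e^{i\theta_j}$ we have $\ve|K|\le\ve R\to0$. One eigenvalue of $\mathcal D_n$ equals $\ve^2[p_j(K^2+\tilde\eta_j^2)+O(\ve|K|^3)]$, with the projector $\Pi_j+O(\ve|K|)$. The other eigenvalues stay away from zero. These are Taylor expansions in $\ve K$ and may be differentiated.

Define $\mathcal T_0$ to be $-i\Pi_j/[p_j(K^2+\eta_j^2)]$ on $e^{i\theta_j}$, the complex conjugate on $e^{-i\theta_j}$, and zero on all other harmonics. The above estimates give, in the operator norm,
\begin{equation}\label{T}
\|\mathcal T_\ve-\mathcal T_0\|\le C\big(\ve+R^{-2}+|\tilde\eta-\eta|\big)\le C\ve^\alpha .
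\end{equation}

Eqs.\eqref{cub} and \eqref{nse} say that $U^0=\mathcal T_0F^{(3)}(U^0)$. Let $W^0$ be the Jacobian matrix of $F^{(3)}$ at $U^0$. Then $\mathcal T_0W^0=\iota\mathcal K$, where
\begin{equation}\label{K}
(\mathcal KU)_j=-\frac{i}{p_j|e_j|^2}(\eta_j^2-\pa_X^2)^{-1}e_j^\dagger[W^0U]_j .
\end{equation}
Differentiating Eq.\eqref{cub}, we find that $\mathcal N=\mathcal K\iota$ is the real-linear operator
$$
(\mathcal N\psi)_j=(\eta_j^2-\pa_X^2)^{-1}\sum_l\Gamma_{jl}\big[\phi_l^2\psi_j+\phi_j\phi_l(\psi_l+\psi_l^*)\big].
$$
It acts on envelopes with $\psi(-X)=\psi^*(X)$. It is compact in the supremum norm, by the Arzel\`a--Ascoli theorem and the decay of $\phi$. It is also compact in the above Fourier norm, by the Kolmogorov--Riesz criterion, because it consists of convolutions with fixed functions followed by a multiplier that decays in $K$.

Suppose that $\psi=\mathcal N\psi$ is bounded. Its real part is even, and vanishes by nondegeneracy. The function ${\rm Im}\,\psi_j$ solves the same linear second-order equation as $\phi_j$, and their Wronskian vanishes at infinity. So it is an odd multiple of the even function $\phi_j$, and is zero. Therefore $1-\mathcal N$ is invertible in both norms, and
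\begin{equation}\label{inv}
(1-\iota\mathcal K)^{-1}=1+\iota(1-\mathcal N)^{-1}\mathcal K .
\end{equation}

Eq.\eqref{tr} is the fixed point equation of the map
$$
U\mapsto U-(1-\iota\mathcal K)^{-1}\big\{U-\mathcal T_\ve[\ve^{-3}F(\ve U)]\big\}.
$$
By Eq.\eqref{T}, this map moves $U^0$ by $O(\ve^\alpha)$, and its derivative is $O(\ve^\alpha+\|U-U^0\|)$. The contraction principle gives a solution with
\begin{equation}\label{U}
\|U-U^0\|\le C\ve^\alpha .
\end{equation}
Its residual $r=F(\ve U)-L(\ve U)=(1-\Xi)F(\ve U)$ contains only Fourier components with $|n|+|K|\ge R-1$.

\emph{Removal of the residual.} By Eq.\eqref{ph}, $U$ and $r$ have period $T$ in $t$ at fixed $\xi$. For functions $f=\sum_qf_q(\xi)e^{-iq\nu_*t}$ with continuous coefficients, put
$$
|f|_p=\sum_{q\in\mathbb Z}(1+|q|\nu_*)\|f_q\|_{L^p(\mathbb R)},\qquad p=1,2,\infty .
$$
Then $|fg|_p\le|f|_\infty|g|_p$ and $|fg|_1\le|f|_2|g|_2$. Every profile satisfies $|U|_\infty\le C\|U\|$ and $|U|_2\le C\ve^{-1/2}\|U\|$. The Jacobian matrix $W$ of $F$ at $\ve U$ is at least quadratic in $\ve U$. Together with the exponential weight in $\|\cdot\|$, this gives
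\begin{equation}\label{W}
|W|_1\le C\ve,\qquad |W-\ve^2W^0|_1\le C\ve^{1+\alpha},\qquad |r|_\infty\le C\rho,\qquad \rho=e^{-\sigma R/2}.
\end{equation}

On the harmonic $e^{-i\nu t}$ the operator $L$ becomes $(\bA-V)\pa_\xi+\bB-i\nu$. For real $\nu\ne\pm\nu_l$, Appendix I provides a Green function with $G_{-\nu}(\xi)=G_\nu^*(\xi)=-\bS G_\nu(-\xi)\bS$, where the star denotes complex conjugation. Uniformly in $\xi$, it satisfies
\begin{equation}\label{G1}
\|G_\nu(\xi)\|\le C\Big(1+\max_{l\le J,\,\pm}|\nu\pm\nu_l|^{-1/2}\Big),
\end{equation}
\begin{equation}\label{G2}
G_{q_j\nu_*}(\xi)=-\frac{i\Pi_j}{2\ve p_j\tilde\eta_j}\,e^{ik_j\xi-\ve\tilde\eta_j|\xi|}+O(|\ln\ve|).
\end{equation}
Convolution of each $f_q$ with $G_{q\nu_*}$ defines a right inverse $\mathcal G$ of $L$. It maps antisymmetric functions to symmetric ones.

Let $\mathcal G_0$ retain only the harmonics $\pm q_j$ and only the leading term of Eq.\eqref{G2}, with $\eta_j$ in place of $\tilde\eta_j$. Eqs.\eqref{lock}, \eqref{gap}, \eqref{G1} and \eqref{G2} give
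\begin{equation}\label{G3}
|\mathcal G_0f|_\infty\le C\ve^{-1}|f|_1,\qquad |(\mathcal G-\mathcal G_0)f|_\infty\le C\ve^{\alpha/2-1}|f|_1 .
\end{equation}
This is where the choice $\nu_*\gg\ve^2$ is used. Combining Eqs.\eqref{W} and \eqref{G3}, we obtain
$$
\mathcal GW=\ve^2\mathcal G_0W^0+O(\ve^{\alpha/2})
$$
as operators in the norm $|\cdot|_\infty$.

The kernel of $(\eta_j^2-\pa_X^2)^{-1}$ is $e^{-\eta_j|X|}/2\eta_j$. Hence $\ve^2\mathcal G_0W^0=\iota\tilde{\mathcal K}$, where $\tilde{\mathcal K}$ is given by Eq.\eqref{K} with $[f]_j$ replaced by $e^{-ik_j\xi}f_{q_j}$. With the supremum norm on envelopes, $\iota$ and $\tilde{\mathcal K}$ are bounded uniformly in $\ve$.

The product $W^0\iota\psi$ contains only harmonics with $|n|\le3$, whose frequencies are $n\cdot\nu+O(\ve^2)$. By Eq.\eqref{nr}, for small $\ve$ only $e^{i\theta_j}$ has the frequency $q_j\nu_*$. Thus $\tilde{\mathcal K}\iota=\mathcal N$ again. Eq.\eqref{inv} now shows that $1-\mathcal GW$ has a uniformly bounded inverse on symmetric functions.

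Put $\Lambda=\rho^{-1/4}$. Take a smooth even function $\zeta$ equal to one on $[-5,5]$ and to zero outside $[-6,6]$. Consider the equation
\begin{equation}\label{w}
w=(1-\mathcal GW)^{-1}\mathcal G\Big\{\zeta(\xi/\Lambda)\big[r+F(\ve U+w)-F(\ve U)-Ww\big]\Big\}.
\end{equation}
Its right-hand side is bounded in the norm $|\cdot|_\infty$ by $C\ve^{-1}\Lambda(\rho+|w|_\infty^2)$. It maps the ball of radius $2C\ve^{-1}\Lambda\rho$ into itself, with Lipschitz constant $O(\ve^{-2}\Lambda^2\rho)=O(\ve^{-2}\rho^{1/2})$, which tends to zero. So there is a solution with $|w|_\infty=O(\ve^{-1}\Lambda^{-3})$.

By Eq.\eqref{w}, $Lw-Ww$ equals the expression in braces. The norm controls $\pa_tw$, and $\bA-V$ is invertible, so $w$ is continuously differentiable with first derivatives of the same order. Where $\zeta=1$ we obtain $L(\ve U+w)=F(\ve U+w)$. Thus $v=\ve U+w$ solves Eq.\eqref{sys} exactly for $|\xi|\le5\Lambda$ and all $t$.

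\emph{Passage to finite energy.} Take the initial data $u(z,0)=\zeta(z/\Lambda)v(z,0)$. Let $u^{\rm out}$ solve Eq.\eqref{sys} with the data $[1-\zeta(3z/\Lambda)]u(z,0)$. Since $\ve U$ and its $z$ derivative are $O(1/|\xi|)$, these data are $O(\Lambda^{-1/2})$ in the Sobolev space $H^1(\mathbb R)$. The linear flow is unitary in $H^1$, and $\|F(u)\|_{H^1}\le C\|u\|_{H^1}^3$ for small $u$. Hence $u^{\rm out}$ exists and remains $O(\Lambda^{-1/2})$ in $H^1$ for $|t|\le c\Lambda$.

Signals in Eq.\eqref{sys} travel with speed at most one. For $|t|\le\Lambda^{1/2}$ we therefore have $v=u^{\rm out}$ on $3\Lambda\le|z|\le4\Lambda$. The solution $u$ equals $v$ for $|z|\le4\Lambda$ and $u^{\rm out}$ for $|z|\ge3\Lambda$. It follows that $\|u-\ve U\|_{H^1}\le C\Lambda^{-1/2}$. Since $\Lambda^{1/2}=\exp(\sigma c_0\ve^{-\alpha}/16)$, we have proved the following statement.

\medskip
\noindent\textbf{Main result.} \emph{Let the medium and the velocity satisfy the conditions of Section II, which hold for almost all $(a_m,\vp_m,V)$. Let $\phi$ be a nondegenerate bound state of Eq.\eqref{nse}. For every sufficiently small $\ve>0$ there are numbers $\tilde\eta_j=\eta_j+O(\ve^\alpha)$, a localized profile $U$ satisfying Eq.\eqref{U}, and an exact solution $u$ of Eqs.\eqref{max} and \eqref{bl} with compactly supported initial data, such that}
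\begin{equation}\label{main}
\|u(\cdot,t)-\ve U(X,\theta)\|_{H^1(\mathbb R)}\le\exp(-c\,\ve^{-\alpha})\qquad\text{\emph{for}}\quad|t|\le\exp(c\,\ve^{-\alpha}).
\end{equation}
\emph{In particular, uniformly for these $t$ and all $z$,}
\begin{equation}\label{E}
E(z,t)=2\ve\sum_{j=1}^N\phi_j\big(\ve(z-Vt)\big)\cos\big[k_jz-(\om_j-\ve^2p_j\tilde\eta_j^2)t\big]+O(\ve^{1+\alpha}).
\end{equation}

\section{Conclusions and discussions}

Eq.\eqref{E} describes $N$ breathers of the same polarization which travel together for longer than any power of $1/\ve$. The profile $U$ is periodic in the moving frame. By Eq.\eqref{main}, after each period within this time the field and the medium return to their translated initial state with exponential accuracy. This gives a quantitative form to the statement in \cite{A20} that the vector breather propagates without loss of energy.

Appendix II supplies nondegenerate bound states on open sets of parameters, so the main result applies at almost every point of these sets. Three situations are covered.

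i. \emph{Resonant breathers.} In a dilute medium there are two matched carriers near the atomic line, with frequencies $\om_\pm\approx\vp_0\pm\Om$. When $b_m=0$ they form the vector $0\pi$ pulse of SIT \cite{A26}. This pulse is therefore long-lived in the full Maxwell--Bloch equations.

ii. \emph{Hybrid SDFW breathers.} Let $h$ be the ratio of the Kerr to the resonant susceptibility at $\om_+$, as defined in Eq.\eqref{h}. It plays the role of $R_{+1}\Om^3/\text{\ae}_2$ in \cite{A20}. For $|h|<1/3$, the leading term of Eq.\eqref{E} in the dilute limit is
\begin{equation}\label{E2}
E\approx\frac{4\ve V}{\kappa_0}\sech[\ve(z-Vt)]\left\{\sqrt{\frac{1-3h}{1+3h^2}}\cos\theta_++\sqrt{\frac{1+3h}{1+3h^2}}\cos\theta_-\right\}.
\end{equation}
This is the form found in \cite{A20}, except that our $p_\pm$ also contain the dispersion of the atomic line, which dominates in this limit. At $|h|=1/3$ one amplitude vanishes and this form ceases to exist. Two-component breathers nevertheless exist for all $|h|<1$, with components of different widths. For $|h|\ge1$ the limiting NSEs have no two-component bound state.

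iii. \emph{Breathers with more components.} A host with $M$ weak lines supports hybrid breathers with $N=M+2$ components. Two of them are formed mainly by the atoms and $M$ mainly by the Kerr nonlinearity. A single host line thus suffices for three components, and every $N$ occurs. Keeping only the carriers near the host lines gives breathers that are nonresonant with the atoms.

The scope of the result is as follows. The host is an oscillator medium, whereas the formal calculation of \cite{A20} allows general response kernels. The proof uses the atoms only through the form of Eq.\eqref{sys}, so it also applies to finitely many groups of atoms with different frequencies. Continuous inhomogeneous broadening is not covered. The initial data are specially prepared, and stability under general perturbations is not claimed. The exponent $\alpha$ has not been optimized. By analogy with scalar wave equations \cite{SK}, one expects a nonzero radiation beyond all orders, but we have proved only an upper bound for it.

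\section{Appendix I}

\emph{Cubic coefficients.} On the wave $\iota\phi$, the amplitudes of $e^{i\theta_j}$ in $P_m$, $s_1$ and $s_2$ are $a_md_{mj}\phi_j$, $\vp_0\kappa_0d_{0j}\phi_j$ and $i\om_j\kappa_0d_{0j}\phi_j$. Hence
$$
[P_m^3]_j=3a_m^3\sum_l(2-\delta_{jl})d_{mj}d_{ml}^2|\phi_l|^2\phi_j,
$$
$$
[E(s_1^2+s_2^2)]_j=\kappa_0^2\sum_l(2-\delta_{jl})\big[(\vp_0^2+\om_l^2)d_{0l}^2+2\vp_0^2d_{0j}d_{0l}\big]|\phi_l|^2\phi_j .
$$
From the components of $e_j$ we find
$$
e_j^\dagger[F^{(3)}]_j=i\om_j\Big\{\sum_{m\ge1}b_md_{mj}[P_m^3]_j-\frac{a_0}{2}d_{0j}[E(s_1^2+s_2^2)]_j\Big\},\qquad
|e_j|^2=\frac{D'(\om_j)}{\om_j}=\frac{2k_j}{V\om_j}.
$$
With the identity $(\vp_0^2+\om_l^2)d_{0l}=2\vp_0^2d_{0l}-1$, this gives Eqs.\eqref{cub} and \eqref{chi}.

\emph{Matched carriers.} The permittivity $D/\om^2$ increases between its positive poles. Each pole $\vp_m$ is therefore followed by one zero $\tilde\vp_m$. These $2M+2$ points are the edges of the transparency bands, and $k'\to+\infty$ at each of them.

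The functions $\om$ and $D(\om)/\om$ map the upper half-plane into itself, and so does their geometric mean $k(\om)$. Its Nevanlinna representation has a nonzero positive measure $\mu$ carried by the stop bands. In the transparency bands, consequently, $k'>0$ and
$$
k'''(\om)=6\int(s-\om)^{-4}d\mu(s)>0 .
$$
Thus $k''$ has exactly one zero in each of the $M$ inner bands. It is positive in the lowest band, since $k''(0)=0$. It is negative in the highest band, since $k'\to1$ at infinity.

The bands therefore split into $2M+2$ intervals on which $k'$ is monotone, each adjoining one edge. Each interval contains at most one matched carrier. This carrier continues analytically to all smaller $V$ and tends to the edge as $V\to0$. Eq.\eqref{dis} gives
\begin{equation}\label{edge}
k_j\sim(a_m\vp_m/V)^{1/3}\quad\text{at }\vp_m,\qquad k_j\sim\beta_mV,\quad\beta_m=D'(\tilde\vp_m)/2,\quad\text{at }\tilde\vp_m .
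\end{equation}

\emph{Proof of Eq.\eqref{nr}.} Fix the $\vp_m$. The functions $(a_m\vp_m)^{1/3}$ of the strengths are linearly independent. So are the analytic functions $\beta_m$. Indeed, if all strengths are small and then $a_m\to0$, the number $\beta_m$ grows like $1/a_m$ while the others stay bounded. For almost every medium, each of these two families is therefore linearly independent over the rationals.

For such a medium, suppose that $n\cdot k$ is constant on an interval of $V$. Continue this identity to $V\to0$. The first relation in Eq.\eqref{edge} shows that the $n_j$ belonging to poles vanish. The second then shows that the remaining $n_j$ vanish. Hence $n\cdot k$ is nonconstant for $n\ne0$. Since $d\om_j=Vdk_j$, we have $d\nu_j/dV=-k_j$, and so $n\cdot\nu\not\equiv0$.

Next let $\Delta_n=\det[\bM(n\cdot k)-n\cdot\om]$ with $|n|\ge2$, and suppose that $\Delta_n$ vanishes on an interval of $V$. The point $(n\cdot k,n\cdot\om)$ then moves along the dispersion curve with slope $V$. On a subinterval it must coincide with some $\pm(k_l,\om_l)$. This is a nontrivial integer relation among the $k_j$, which is impossible. By analyticity in $V$ and Fubini's theorem, all the numbers $n\cdot\nu$ and $\Delta_n$ in question are nonzero for almost every parameter vector $g=(a_m,\vp_m,V)$.

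To obtain lower bounds we use a standard metric fact. For almost every $g$ and each degree $d$, there are $c,\tau'>0$ such that $|Q(g)|\ge c\,\mathfrak h^{-\tau'}$ for every nonzero integer polynomial $Q$ of degree at most $d$. Here $\mathfrak h$ is the largest modulus of its coefficients. This follows from the Borel--Cantelli lemma: the number of such polynomials grows as a power of $\mathfrak h$, and in a fixed cube the set $|Q|<\delta$ has measure $O(\delta^{1/d})$.

Let $Y(n)$ be $n\cdot\nu$ or $\Delta_n$. The carriers solve $V^2D'^2=4D$ and $k^2=D$, so $Y$ is a polynomial in $n$ with coefficients in a fixed finite extension of the field $\mathbb Q(g)$. Multiply all conjugates of $Y$ over $\mathbb Q(g)$ and clear a fixed denominator. For each $n$ with $Y(n)\ne0$, the result is a nonzero integer polynomial in $g$ of bounded degree, whose coefficients grow at most as a power of $|n|$. Each conjugate also grows at most as a power of $|n|$. Hence $|Y(n)|$ is bounded below by a negative power of $|n|$. Cramer's rule completes the proof.

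\emph{The Green function.} For large $|\nu|$, put
$$
\mathbf Z=i(\bA-V)^{-1}(\nu+i\bB),\qquad G_\nu(\xi)=\tfrac12\,{\rm sgn}\,\xi\;e^{\mathbf Z\xi}(\bA-V)^{-1}.
$$
The flow $e^{\mathbf Z\xi}$ conserves the Hermitian form $u^\dagger(\nu+i\bB)u$. For $|\nu|\ge2\|\bB\|$ this form is definite, and $\|e^{\mathbf Z\xi}\|\le\sqrt3$.

On a bounded interval of $\nu$ containing the remaining values and all $\pm\nu_l$, we use the principal value integral
$$
G_\nu(\xi)=\frac1{2\pi i}\,{\rm p.v.}\!\int e^{ik\xi}\,[\bM(k)-Vk-\nu]^{-1}dk .
$$
Both definitions have the stated symmetries, because $\bA$ and $\bB$ are real, $\bS\bA\bS=\bA$ and $\bS\bB\bS=-\bB$.

Split the integral by a smooth partition of unity. At large $|k|$ the matrix is $(\bA-V)^{-1}/k+O(k^{-2})$, and its contribution is bounded. At finite $k$, Rellich's theorem \cite{Kato} states that the eigenvalues $\om(k)$ and projectors $\Pi(k)$ of the Hermitian family $\bM(k)$ can be chosen analytic. The matrix is then a sum of terms $\Pi(k)/[\om(k)-Vk-\nu]$.

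A smooth compactly supported factor acts on the transform as a convolution with an integrable function. It therefore suffices to bound the transforms of the singular factors. A simple zero of the denominator gives ${\rm p.v.}\,(k-k_*)^{-1}$, whose transform is bounded.

Multiple zeros occur only at $(k,\nu)=\pm(k_l,\nu_l)$, and they are double because $p_l\ne0$. Near such a point, the Weierstrass preparation theorem writes the denominator as a nonvanishing analytic factor times $[k-k_*(\nu)]^2-\gamma(\nu)$. The functions $k_*$ and $\gamma$ are real, and $\gamma$ has a simple zero. For either sign of $\gamma$, the transform of the reciprocal of this quadratic is $O(|\gamma|^{-1/2})$. Compactness in $\nu$ now gives Eq.\eqref{G1}.

For $\nu=q_j\nu_*$ and small $s=k-k_j$, the singular term differs from $\Pi_j/[p_j(s^2+\ve^2\tilde\eta_j^2)]$ by $O(1+|s|/(s^2+\ve^2))$. The integral of this difference is $O(|\ln\ve|)$. All other contributions are bounded, since the numbers $\pm\nu_l$ are distinct. This proves Eq.\eqref{G2}.

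\section{Appendix II}

\emph{Hyperbolic secant states.} Eq.\eqref{nse} with $\eta_j=1$ has the bound state
\begin{equation}\label{sech}
\phi_j=f_j\sech X,\qquad \sum_l\Gamma_{jl}f_l^2=2,
\end{equation}
whenever this linear system gives positive $f_l^2$. Write a perturbation as $f_j\psi_j$. The linearized equation is
$$
\psi''-\psi+(2+4\mathbf Q)\sech^2\!X\,\psi=0,\qquad \mathbf Q_{jl}=\Gamma_{jl}f_l^2/2 .
$$
The scalar equation $\psi''-\psi+\gamma\sech^2\!X\,\psi=0$ has a nonzero bounded even solution only if $\gamma=\ell(\ell+1)$ with odd positive $\ell$. Indeed, multiplication by $\psi^*$ and integration show that $\gamma>0$, and the levels of this potential are known \cite{LL}. Reducing $\mathbf Q$ to triangular form, we see that the state \eqref{sech} is nondegenerate if no eigenvalue of $\mathbf Q$ belongs to the set
\begin{equation}\label{bad}
\{s(2s+3)/2:\ s=0,1,2,\dots\}=\{0,\ 5/2,\ 7,\dots\}.
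\end{equation}

\emph{The SDFW pair.} Let $\vp_0$ lie in a transparency band of the undoped host. Denote the wave number and the inverse group velocity of the host at $\vp_0$ by $k_h$ and $k_h'$, and let $1/V>k_h'$. As $a_0\to0$, differentiation of Eq.\eqref{dis} gives two matched carriers with
\begin{equation}\label{Om}
\om_\pm-\vp_0\sim\pm\Om,\qquad \Om^2=\frac{a_0\vp_0}{4k_h(1/V-k_h')},\qquad k_\pm p_\pm\sim\pm\frac{V^3a_0\vp_0}{4\Om^3}.
\end{equation}
By Eq.\eqref{chi}, $\chi^R_{\pm\pm}\sim\pm a_0\kappa_0^2/(4\vp_0\Om^3)$, while $\chi^R_{+-}$ is of smaller order. Let $\chi^K$ be the Kerr susceptibility with both frequencies equal to $\vp_0$. We take the limit at a fixed value of
\begin{equation}\label{h}
h=\frac{4\vp_0\Om^3\chi^K}{a_0\kappa_0^2},
\end{equation}
scaling the $b_m$ by a common factor. With $\phi_\pm=(2V/\kappa_0)B_\pm$, Eq.\eqref{nse} tends to
\begin{equation}\label{B}
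B_\pm''-\eta_\pm^2B_\pm+2\big[(1\pm h)B_\pm^2\pm2hB_\mp^2\big]B_\pm=0 .
\end{equation}
Its nondegenerate bound states persist for small $a_0$. The change $h\to-h$ exchanges the components, so we take $h\ge0$.

For $h\ge1$, multiply the equation for $B_-$ by $B_-$ and integrate. All terms have the same sign, and hence $B_-=0$.

For $h<1/3$, Eq.\eqref{sech} gives the amplitudes in Eq.\eqref{E2}. The eigenvalues of $\mathbf Q$ are $1$ and $(1-9h^2)/(1+3h^2)$. They lie in $(0,1]$ and so avoid the set \eqref{bad}.

For any $0<h<1$ we use the known bifurcation of a weak component trapped by a soliton \cite{Yang,Mel}, and prove that it is nondegenerate. Put $\eta_-=1$ and start from $B_+=0$, $B_-=\Phi\equiv(1-h)^{-1/2}\sech X$. Define $s>0$ by $s(s+1)=4h/(1-h)$. At $\eta_+=s$ the linearized equation for $B_+$ has the solution $\Psi=\sech^sX$. The linearized operator for $B_-$ is $\mathcal L=-\pa_X^2+1-6\sech^2X$, which is invertible on even functions. The Lyapunov--Schmidt reduction gives
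$$
B_+=\delta\Psi+\dots,\qquad B_-=\Phi-4h\delta^2\mathcal L^{-1}(\Phi\Psi^2)+\dots,
$$
with the reduced equation
\begin{equation}\label{LS}
\delta\Big[(s^2-\eta_+^2)\int\Psi^2dX+C_1\delta^2+\dots\Big]=0,\qquad
C_1=2(1+h)\int\Psi^4dX-32h^2\int\Phi\Psi^2\mathcal L^{-1}(\Phi\Psi^2)\,dX .
\end{equation}
The terms omitted in the bracket are of second order in $\delta^2$ and $s^2-\eta_+^2$. For small $\delta\ne0$ this equation determines $\eta_+$. The resulting state is nondegenerate if the $\delta$ derivative of the left-hand side, $2C_1\delta^2+O(\delta^4)$, is nonzero.

To find the sign of $C_1$, we use the two solutions of $\mathcal LY=0$,
$$
Y_1=\sech X\tanh X,\qquad Y_2=\tfrac12\big(3\sech X-3X\sech X\tanh X-\cosh X\big),\qquad Y_2Y_1'-Y_2'Y_1=1 .
$$
For $f=\sech^{2s+1}X$ and $X>0$ we have $\mathcal L^{-1}f=-Y_1\int_0^XY_2f-Y_2\int_X^\infty Y_1f$. With $\gamma=4s+4$, this gives
$$
\int f\mathcal L^{-1}f\,dX=-\frac2{s+1}\int_0^\infty Y_2\sech^{\gamma-1}\!X\,dX
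=-\frac{2(\gamma-1)(\gamma-3)}{(s+1)\gamma(\gamma-2)}\int_0^\infty\sech^\gamma\!X\,dX<0 .
$$
Since $\Phi\Psi^2$ is a multiple of $f$, we have $C_1>0$. Thus Eq.\eqref{B} has nondegenerate two-component bound states exactly when $|h|<1$.

\emph{States with $M+2$ components.} Fix $V$, $\kappa_0$ and the $\vp_m$. Put $a_m=\lambda^2\hat a_m$ and $b_m=\lambda^{-3}\hat b_m$ with $\hat b_m\ne0$, and let $\lambda\to0$. Each line has two matched carriers, at distances of order $\lambda$ from it. They obey Eq.\eqref{Om} with the parameters of that line, $k_h=\vp_m$ and $k_h'=1$. Thus $p_j$ is of order $\lambda^{-1}$, positive above the line and negative below it.

Select both carriers at the atomic line. At each host line, select the upper carrier if $\hat b_m>0$ and the lower one if $\hat b_m<0$. By Eq.\eqref{chi}, every diagonal susceptibility $\chi^K_{jj}+\chi^R_{jj}$ is then of order $\lambda^{-1}$ and has the sign of $p_j$. All off-diagonal ones are $o(\lambda^{-1})$.

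Hence $\Gamma$ tends to a positive diagonal matrix. Eq.\eqref{sech} has a positive solution, and $\mathbf Q$ tends to the unit matrix. For all small $\lambda$ this is a nondegenerate bound state of $M+2$ weakly coupled components.

\begin{thebibliography}{99}

\bibitem{MH} S. L. McCall and E. L. Hahn, Phys. Rev. \textbf{183}, 457 (1969).

\bibitem{MM} A. I. Maimistov and E. A. Manykin, Sov. Phys. JETP \textbf{58}, 685 (1983); M. Nakazawa, E. Yamada and H. Kubota, Phys. Rev. Lett. \textbf{66}, 2625 (1991).

\bibitem{A20} G. T. Adamashvili, \emph{Light-matter interaction and hybrid vector breather}, arXiv:2004.10688.

\bibitem{A26} G. T. Adamashvili, \emph{Nonlinear waves: a review. Vector $0\pi$ pulse and the generalized perturbative reduction method}, arXiv:2601.19521.

\bibitem{Mel} O. Melchert, S. Willms, I. Babushkin, U. Morgner and A. Demircan, \emph{Two-color soliton meta-atoms and molecules}, arXiv:2303.01279.

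\bibitem{KSM} P. Kirrmann, G. Schneider and A. Mielke, Proc. Roy. Soc. Edinburgh A \textbf{122}, 85 (1992).

\bibitem{Col} T. Colin, Asymptotic Analysis \textbf{31}, 69 (2002).

\bibitem{BF} A. Babin and A. Figotin, \emph{Wavepacket preservation under nonlinear evolution}, arXiv:math/0607723.

\bibitem{GS} M. D. Groves and G. Schneider, Commun. Math. Phys. \textbf{219}, 489 (2001); \textbf{278}, 567 (2008).

\bibitem{DPS} T. Dohnal, D. E. Pelinovsky and G. Schneider, Nonlinearity \textbf{37}, 055005 (2024).

\bibitem{HG} B. Hewer, \emph{Generalised pulse solutions for a class of quasilinear evolutionary equations with applications to water waves}, dissertation, Saarland University (2023); N. Gutheil, \emph{Pulse solutions to a class of quasilinear symmetrisable hyperbolic systems with applications to nonlinear wave equations}, dissertation, Saarland University (2025).

\bibitem{FP} G. Friesecke and R. L. Pego, Nonlinearity \textbf{12}, 1601 (1999).

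\bibitem{Boyd} R. W. Boyd, \emph{Nonlinear Optics} (Academic Press, 2008), Sec. 1.4.

\bibitem{BGW} J. Bourgain, F. Golse and B. Wennberg, Commun. Math. Phys. \textbf{190}, 491 (1998); M. Berti, L. Biasco and P. Bolle, arXiv:math/0205307, Sec. 4; A. Bounemoura, arXiv:1506.06469.

\bibitem{SK} H. Segur and M. D. Kruskal, Phys. Rev. Lett. \textbf{58}, 747 (1987).

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Ch. II, Sec. 6.

\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Quantum Mechanics} (Pergamon, 1977), Sec. 23.

\bibitem{Yang} J. Yang, Physica D \textbf{108}, 92 (1997).

\end{thebibliography}

\end{document}
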